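\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sets}{\mathbf{S}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\IZFE}{\mathrm{IZF}_{\mathrm{Exp}}}
\newcommand{\un}[1]{\underline{#1}}

\begin{document}

\title{Constructive set theory without a complete real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a model of intuitionistic Zermelo--Fraenkel set theory, with Exponentiation in place of Power Set, in which there is no Cauchy complete Archimedean ordered field. In this model every uniformly continuous map from the rationals to a complete metric space is constant, and every midpoint-convex body in the sense of Escard\'o and Simpson has at most one point. The construction uses an inaccessible cardinal. With more inaccessibles, the same conclusions hold for extensional type theory with quotients, W-types and a tower of universes. The model is built from a family of topological spaces that also determines how long the Cauchy completion of the rationals can take in a topos: every nonzero ordinal occurs as the exact number of steps. It follows that the Euclidean reals, unlike the Cauchy and Dedekind reals, admit no geometric theory of names.
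\end{abstract}

\section{Introduction}

We prove that, in intuitionistic mathematics without choice, function sets do not suffice to produce a complete real line of any kind.

The two traditional constructions of the reals have different costs. Cauchy's needs only a set of sequences and a quotient, but the proof of its completeness chooses representatives, and Lubarsky~\cite{L} showed that completeness can fail. Dedekind's gives a complete field without choice, but it needs a supply of subsets, and Lubarsky and Rathjen~\cite{LR} showed that the cuts need not form a set when only function sets are available. Each of these theorems rules out one construction.

A third approach is due to Escard\'o and Simpson~\cite{ES}. They axiomatise bounded convex figures by an operation of bisection that can be iterated infinitely often, and they define an \emph{interval object} as the free such figure on two points. In a topos with natural numbers this is the interval $[-1,1]$ of the \emph{Euclidean reals}, the least Cauchy complete set of Dedekind reals containing the rationals. The definition needs only finite products, and the Euclidean reals are generated by sequences alone. Yet the existence proof uses power objects. One might hope to avoid them by adjoining limits to the rationals sufficiently often, or at least to obtain some other complete field without them.

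We show first that no fixed number of steps is sufficient. For every ordinal $\alpha\geq1$ there is a spatial topos in which the process stops after exactly $\alpha$ steps (Theorem~\ref{ThmRank}).

Our main result rules out every other construction as well. Let $\IZFE$ be the intuitionistic set theory with Extensionality, Empty Set, Pairing, Union, Infinity, $\in$-Induction, Separation for all formulas, Strong Collection and Exponentiation. We build a model of $\IZFE$ in which
\begin{quote}
\emph{every uniformly continuous map from $\Q$ to a Cauchy complete metric space is constant}
\end{quote}
(Theorem~\ref{ThmMain}). So the model has no complete Archimedean field and no nonzero Banach space, and its interval object is a single point. Martin-L\"of universes do not repair this: a complete field need not exist in any of them (Theorem~\ref{ThmTypes}).

The idea is topological. A continuous map from a connected space to $\N$ is constant, and this property passes from $\N$ to subsets and function sets. It does not pass to quotients, because a map into a quotient lifts only locally, and the small neighbourhoods of a connected space may be disconnected. Each quotient thus uses up one degree of connectedness. Over a locally connected space the supply is unlimited, but there the Euclidean reals are locally constant too. We construct spaces, called \emph{cells}, that have any prescribed ordinal degree of connectedness, and on which every continuous real function is nevertheless Euclidean. In our model, the elements of a given set cannot vary along sufficiently high cells, whereas Euclidean reals vary along cells of every positive height.

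\paragraph{Organisation.}
(\ref{SecPrelim})~Real numbers and convex bodies in a topos.
(\ref{SecCells})~The Cauchy hierarchy in spatial toposes.
(\ref{SecNull})~Null sheaves and small sheaves.
(\ref{SecSets})~Complete spaces in set theory with exponentiation.
(\ref{SecTypes})~Complete spaces in type theory with universes.
(\ref{SecDisc})~Discussion, related work and questions.

\section{Real numbers and convex bodies in a topos}\label{SecPrelim}

Our metatheory is ZFC, and large cardinals are mentioned where they are needed. We use~\cite{MM} for topos theory. Cauchy sequences and uniformly continuous maps always come with moduli, so that Cauchy completeness has its weakest usual meaning. Distances in metric spaces may be arbitrary Dedekind cuts, and points at distance zero are equal.

Let $R_D$ be the object of Dedekind reals in a Grothendieck topos. For $S\subseteq R_D$ put
\[
\Lim S=\{x\in R_D\mid \exists (x_n)\in S^{\N}.\ \forall n.\ |x-x_n|\leq2^{-n}\}.
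\]
Then $S$ is Cauchy complete if and only if $\Lim S=S$. We write $R_E$ for the least Cauchy complete subobject containing $\Q$, and $I_E$ for its interval $[-1,1]$.

\begin{defn}
The \emph{Cauchy hierarchy} is given by
\[
R_0=\Q,\qquad R_\alpha=\Lim\bigcup_{\beta<\alpha}R_\beta\quad(\alpha>0).
\]
The \emph{Cauchy rank} of the topos is the least $\alpha$ with $R_\alpha=R_E$.
\end{defn}
Thus $R_1$ is the object of Cauchy reals. The rank exists, because the hierarchy is an increasing chain in the set of subobjects of $R_E$, and its eventual value is Cauchy complete. All these objects are preserved by passage to a slice topos.

\begin{lemma}\label{LemPull}
Let $p$ be a geometric morphism between Grothendieck toposes, and let $x\colon X\to R_D$ be a map in its codomain. If $x$ factors through $R_\alpha$, then so does the real $p^*x\colon p^*X\to R_D$ obtained by applying $p^*$ to the cut $x$.
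\end{lemma}
\begin{proof}
We use induction on $\alpha$. The case $\alpha=0$ holds because $p^*$ preserves $\Q$. For $\alpha>0$, the factorisation is witnessed by an epimorphism $Y\to X$ and a map $Y\times\N\to\bigcup_{\beta<\alpha}R_\beta$ satisfying $|x-x_n|\leq2^{-n}$. These inequalities are geometric implications between cuts. Since $p^*$ preserves them, as well as $\N$, products, epimorphisms and unions, the induction hypothesis gives a witness for $p^*x$.
\end{proof}

Following~\cite{ES}, a \emph{midpoint-convex body}, or \emph{m-convex body}, is an object $A$ with operations $m\colon A^2\to A$ and $M\colon A^{\N}\to A$ such that
\begin{gather*}
m(x,x)=x,\qquad m(x,y)=m(y,x),\\
m(m(x,y),m(z,w))=m(m(x,z),m(y,w)),\\
m(x,y)=m(x,z)\Rightarrow y=z,\qquad M_i\,x_i=m(x_0,M_i\,x_{i+1}),\\
(\forall i.\ y_i=m(x_i,y_{i+1}))\Rightarrow y_0=M_i\,x_i .
\end{gather*}
In a cartesian closed category with a natural numbers object, this agrees with the definition by finite products~\cite[\S2]{ES}.

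\begin{theorem}[Escard\'o and Simpson {\cite[\S6]{ES}}]\label{ThmES}
Let $A$ be an m-convex body with global points $a,b$ in a topos with a natural numbers object. There is a unique midpoint homomorphism $I_E\to A$ sending $-1$ to $a$ and $1$ to $b$.
\end{theorem}

\section{The Cauchy hierarchy in spatial toposes}\label{SecCells}

\subsection{Cells}

We identify an ordinal with the set of its predecessors. The \emph{height} of a pair $(s,\alpha)$, with $s\in\R$ and $\alpha$ an ordinal, is $\alpha$.

\begin{defn}
For an ordinal $\beta$, an open interval $J\subseteq\R$ and $t\in J$, the set
\[
C(t,\beta,J)=\{(t,\beta)\}\cup(J\times\beta)
\]
is called a \emph{cell} of \emph{height} $\beta$. Its topology is generated by the cells it contains.
\end{defn}
One can picture a cell as a stack of $\beta$ copies of $J$ with one point on top. A neighbourhood of a point need contain no other point at the same height, but it contains a strip of fixed width at all lower heights.

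If $(s,\alpha)\in C(t,\beta,J)$, then the cells $C(s,\alpha,J')$ with $s\in J'\subseteq J$ form a neighbourhood base at $(s,\alpha)$. Points of height $0$ are isolated. An open set containing $(s,\alpha)$ contains $(s,\alpha')$ for all $\alpha'<\alpha$. Hence every continuous map $g$ from a cell to a Hausdorff space satisfies
\begin{equation}\label{EqVert}
g(s,\alpha)=g(s,0).
\end{equation}

\begin{lemma}\label{LemConn}
Every cell of height at least $2$ is connected.
\end{lemma}
\begin{proof}
Let $g$ be locally constant on $C(t,\beta,J)$, where $\beta\geq2$. For each $s\in J$, it is constant on a neighbourhood of $(s,1)$, and this contains $J'\times\{0\}$ for an open interval $J'\ni s$. So $g(-,0)$ is locally constant on $J$, hence constant. Now apply~\eqref{EqVert}.
\end{proof}

\subsection{Cauchy ranks}

In the topos of sheaves on a space, $R_D$ is the sheaf of continuous real functions, and $\Q$ is the sheaf of locally constant rational-valued functions~\cite[\S VI.8]{MM}. A function $g$ is a section of $\Lim S$ precisely when each point of its domain has a neighbourhood on which there are sections $g_n$ of $S$ with $|g-g_n|\leq2^{-n}$. The neighbourhood must be the same for all $n$.

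\begin{prop}\label{PropGerms}
Let $x=(t,\beta)$ be a point of a cell.
\begin{enumerate}
\item If $\alpha<\beta$, every section of $R_\alpha$ defined near $x$ is constant near $x$.
\item Every continuous real function defined near $x$ is, near $x$, a section of $R_{\max(\beta,1)}$.
\end{enumerate}
\end{prop}
\begin{proof}
We prove statement 1 by induction on $\alpha$, for all points at once. It is clear for $\alpha=0$. Let $0<\alpha<\beta$. On some cell $C=C(t,\beta,J)$, the given section $g$ is a uniform limit of sections $g_n$ of $\bigcup_{\alpha'<\alpha}R_{\alpha'}$. Fix $n$ and $s\in J$. The point $(s,\alpha)$ belongs to $C$, and near it $g_n$ is a section of some $R_{\alpha'}$ with $\alpha'<\alpha$. By the induction hypothesis, $g_n$ is constant on some $C(s,\alpha,J')$. This contains $J'\times\{0\}$, since $\alpha>0$. Thus $g_n(-,0)$ is locally constant on $J$, and so $g_n$ is constant on $C$ by~\eqref{EqVert}. Therefore $g$ is constant on $C$.

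We prove statement 2 by induction on $\beta$. If $\beta=0$, then $x$ is isolated and the value at $x$ is a limit of rationals. Let $\beta\geq1$, and let $g$ be continuous on $C=C(t,\beta,J)$. Given $n$, put $\varepsilon=2^{-n-1}$, choose a rational $r$ with $|r-g(x)|<\varepsilon$, and define
\[
g_n=\max\bigl(g-\varepsilon,\ \min(r,\ g+\varepsilon)\bigr).
\]
This is continuous, lies within $\varepsilon$ of $g$ on $C$, and equals $r$ near $x$. Every other point of $C$ has height less than $\beta$. So, if $\beta\geq2$, the induction hypothesis shows that $g_n$ is a section of $\bigcup_{\alpha<\beta}R_\alpha$ over $C$. If $\beta=1$, the other points are isolated, and we turn $g_n$ into a section of $\Q$ by moving each of its irrational values by less than $\varepsilon$. In both cases $g$ is a section of $R_\beta$.
\end{proof}

\begin{theorem}\label{ThmRank}
If $C$ is a cell of height $\beta\geq1$, then $\Sh(C)$ has Cauchy rank $\beta$ and satisfies $R_E=R_D$.
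\end{theorem}
\begin{proof}
By statement 2 above, $R_\beta=R_D$, and so $R_\beta=R_E$. The continuous function $(s,\alpha)\mapsto s$ is not constant on any neighbourhood of the top point. By statement 1, it is not a section of $R_\alpha$ for any $\alpha<\beta$.
\end{proof}

\subsection{Names for real numbers}

By a \emph{geometric theory of names} we mean a Grothendieck topos $\mathcal N$ with a global Dedekind real $x$. A real in another Grothendieck topos \emph{has a name} if it is locally of the form $p^*x$, for a geometric morphism $p$ into $\mathcal N$. Sheaves on the space of signed-digit sequences provide names for exactly the Cauchy reals in $[-1,1]$. Sheaves on $\R$ provide names for all Dedekind reals.

\begin{corollary}
There is no geometric theory of names for which, in every Grothendieck topos, the reals having a name are exactly the Euclidean reals.
\end{corollary}
\begin{proof}
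Suppose $(\mathcal N,x)$ were one, and let $\alpha$ be the Cauchy rank of $\mathcal N$. The real $x$ has a name, so it is Euclidean and lies in $R_\alpha$. By Lemma~\ref{LemPull}, every real with a name lies in $R_\alpha$, in every Grothendieck topos. This contradicts Theorem~\ref{ThmRank} for $\beta=\alpha+1$.
\end{proof}

\section{Null sheaves and small sheaves}\label{SecNull}

We now put cells of all heights below a limit ordinal $\kappa$ into one topos.

A \emph{box} is a finite product $V=C_1\times\dots\times C_k$ of cells of height less than $\kappa$, where $k\geq0$. Its \emph{height} is the supremum of the heights of its factors. A \emph{sub-box} is obtained by replacing each factor with a cell contained in it. An \emph{arrow} $V\to C'_1\times\dots\times C'_l$ is a function each of whose components $V\to C'_j$ is either constant or a projection onto a factor $C_i$ followed by an inclusion $C_i\subseteq C'_j$. Boxes and arrows form a small category with finite products, in which each point of $V$ is an arrow $1\to V$.

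A sieve \emph{covers} $V$ if it contains the inclusions of a family of sub-boxes with union $V$. This is a Grothendieck topology, because arrows are continuous, sub-boxes form a base, and an arrow that maps one sub-box into another restricts to an arrow between them. Let $\E$ be the topos of sheaves. It is nondegenerate, since boxes are nonempty. We write $\un V$ for the sheafification of the presheaf represented by $V$. The functor $V\mapsto\un V$ preserves finite products, and maps $\un V\to A$ correspond to sections in $A(V)$.

\subsection{Null sheaves}

\begin{defn}
Let $1\leq\delta<\kappa$. A presheaf $A$ is \emph{$\delta$-null} if, for every box $V$ and every cell $C$ of height at least $\delta$, restriction along the projection is a bijection $A(V)\to A(C\times V)$. It is \emph{null} if it is $\delta$-null for some $\delta$.
\end{defn}
The restriction map is always injective, because $C$ has a point. For a sheaf $A$, the condition says that the diagonal $A\to A^{\un C}$ is invertible. Internally, this means that every function $\un C\to A$ is constant.

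The next lemma is the reason for using cells. It says that a quotient costs only one unit of height.

\begin{lemma}\label{LemCover}
If a sheaf $A$ admits a jointly locally surjective family of maps from $\delta$-null presheaves, then $A$ is $(\delta+1)$-null.
\end{lemma}
\begin{proof}
Let $C$ have height greater than $\delta$, and let $a\in A(C\times V)$. Call a sub-box $C'\times V'$ \emph{flat} if the restriction of $a$ to it is pulled back from $V'$.

The flat sub-boxes cover $C\times V$. Indeed, a point $(c,v)$ lies in a sub-box $C'\times V'$ on which $a$ lifts to a $\delta$-null presheaf. If $c$ has height at least $\delta$, then so has $C'$, and this sub-box is flat. If $c=(s,\alpha)$ with $\alpha<\delta$, then $(s,\delta)\in C$, and any flat sub-box containing $((s,\delta),v)$ also contains $(c,v)$.

For $c\in C$, let $a_c\in A(V)$ be the restriction of $a$ along $v\mapsto(c,v)$. If $C'\times V'$ is flat, then $a_c|_{V'}$ is the same for all $c\in C'$. So, for fixed $v$, the germ of $a_c$ at $v$ is a locally constant function of $c$. It is constant by Lemma~\ref{LemConn}. Since this holds for every $v$, all the $a_c$ are equal to one section $b\in A(V)$. Now $a$ and the pullback of $b$ agree on every flat sub-box, so they are equal.
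\end{proof}

In particular, sums and quotients of $\delta$-null sheaves are $(\delta+1)$-null, and $\N$ is $2$-null. If $\delta$ exceeds the height of a box $Z$, then the presheaf represented by $Z$ is $\delta$-null, because a cell of height at least $\delta$ is not contained in any factor of $Z$. Hence $\un Z$ is $(\delta+1)$-null.

Given maps $B\to A\to\Gamma$, we regard the dependent product $\prod_{a\in A_g}B_a$ and the W-type $\mathrm W_{a\in A_g}B_a$, for $g\in\Gamma$, as sheaves equipped with maps to $\Gamma$.

\begin{lemma}\label{LemNull}
The $\delta$-null sheaves are closed under limits, subobjects, dependent products and W-types.
\end{lemma}
\begin{proof}
Limits and subobjects are immediate from the internal description. Let $B\to A\to\Gamma$ be maps of $\delta$-null sheaves, and let $C$ have height at least $\delta$. Internally, a function from $\un C$ to the dependent product has a constant image $g$ in $\Gamma$. For each $a\in A_g$, evaluation at $a$ gives a function $\un C\to B$, which is constant too. So the original function is constant.

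It follows that the polynomial endofunctor $F(Y)_g=\sum_{a\in A_g}Y_g^{B_a}$ of $\E/\Gamma$ preserves $\delta$-nullity. A well-founded tree is determined by its truncations at finite depths, so the W-type is a subobject of the limit of
\begin{equation}\label{EqTower}
\Gamma\leftarrow F(\Gamma)\leftarrow F^2(\Gamma)\leftarrow\cdots .
\end{equation}
It is therefore $\delta$-null.
\end{proof}

By contrast, the interval of $\E$ is so far from being null that no map to a null sheaf separates its endpoints.

\begin{prop}\label{PropEnds}
If $A$ is a null sheaf and $V$ is a box, then every map $h\colon I_E\times\un V\to A$ satisfies $h(-1,-)=h(1,-)$.
\end{prop}
\begin{proof}
Let $A$ be $\delta$-null, and put $C=C(0,\delta,\R)$. To an open set $O\subseteq C$ assign the closed sieve of arrows into $C$ whose image lies in $O$. This is a frame homomorphism from the opens of $C$ to the subobjects of $\un C$. So it defines a geometric morphism $\E/\un C\to\Sh(C)$.

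The continuous function $f(s,\alpha)=\max(-1,\min(s,1))$ is a global section of $I_E$ in $\Sh(C)$, by Theorem~\ref{ThmRank}. By Lemma~\ref{LemPull} it pulls back to a map $\hat f\colon\un C\to I_E$ in $\E$. The values of $\hat f$ at the points $(-1,0)$ and $(1,0)$ are $-1$ and $1$. Since $A$ is $\delta$-null, the map $h\circ(\hat f\times\mathrm{id})\colon\un C\times\un V\to A$ does not depend on its first argument. Evaluation at these two points gives the result.
\end{proof}

\begin{corollary}\label{CorBodies}
If $A\to\un V$ is an m-convex body in $\E/\un V$ and $A$ is null, then any two sections $a,b\colon\un V\to A$ of it are equal.
\end{corollary}
\begin{proof}
Theorem~\ref{ThmES}, applied in $\E/\un V$, gives $h\colon I_E\times\un V\to A$ with $h(-1,-)=a$ and $h(1,-)=b$.
\end{proof}

\subsection{Small sheaves}

From now on we assume that $\kappa$ is strongly inaccessible. Let $\lambda\leq\kappa$ be inaccessible too. A box of height less than $\lambda$ has fewer than $\lambda$ points and sub-boxes, and there are fewer than $\lambda$ arrows between two such boxes. For $\delta<\lambda$, there are fewer than $\lambda$ boxes of height less than $\delta$.

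\begin{defn}
A sheaf is \emph{$\lambda$-small} if it is a quotient of a sum of fewer than $\lambda$ sheaves $\un V$, with each $V$ of height less than $\lambda$. We say \emph{small} for $\kappa$-small.
\end{defn}

\begin{lemma}\label{LemSmall}
A sheaf $A$ is $\lambda$-small if and only if it is $\delta$-null for some $\delta<\lambda$ and $|A(V)|<\lambda$ for every box $V$ of height less than $\lambda$.
\end{lemma}
\begin{proof}
Suppose $A$ is covered by fewer than $\lambda$ maps $\un{Z_i}\to A$, as in the definition. The heights of the $Z_i$ are bounded below $\lambda$, so Lemma~\ref{LemCover} gives nullity. A section over $V$ can be specified by giving, for each point of $V$, a sub-box $V'$ containing it, an index $i$ and an arrow $V'\to Z_i$. There are fewer than $\lambda$ such specifications, by inaccessibility.

Conversely, if $A$ is $\delta$-null, then every section over a box is pulled back from the product of those factors whose height is less than $\delta$. So $A$ is covered by its sections over boxes of height less than $\delta$. By the cardinality assumption there are fewer than $\lambda$ of these.
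\end{proof}

\begin{prop}\label{PropSmall}
The $\lambda$-small sheaves include $\N$. They are closed under quotients, sums of fewer than $\lambda$ sheaves, countable limits, subobjects, dependent products and W-types.
\end{prop}
\begin{proof}
The claims about $\N$, quotients and sums follow from the definition. For the others we use Lemma~\ref{LemSmall}. Nullity is given by Lemma~\ref{LemNull}, so it remains to count the sections over a box $V$ of height less than $\lambda$. This is immediate for countable limits and subobjects.

A section of the dependent product of $B\to A\to\Gamma$ is determined by a map $\un V\to\Gamma$ and a map $\un V\times_\Gamma A\to B$. The domain of the latter is $\lambda$-small. So the latter is determined by its values on fewer than $\lambda$ sections, each of which has fewer than $\lambda$ possible images. This leaves fewer than $\lambda$ possibilities in all. Finally, the W-type is a subobject of the countable limit~\eqref{EqTower}.
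\end{proof}

\section{Complete spaces in set theory with exponentiation}\label{SecSets}

\begin{theorem}\label{ThmMain}
If there is an inaccessible cardinal, then $\IZFE$ has a model in which the following hold.
\begin{enumerate}
\item Every uniformly continuous map from $\Q$ to a Cauchy complete metric space is constant.
\item Any two points of an m-convex body are equal.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{CorMain}
In this model:
\begin{enumerate}
\item there is no Cauchy complete Archimedean ordered field;
\item no set of Dedekind reals containing $\Q$ is Cauchy complete;
\item every Cauchy complete normed vector space over $\Q$ is zero;
\item the interval object of the category of sets is a singleton.
\end{enumerate}
\end{corollary}
\begin{proof}
An Archimedean ordered field embeds in the class of Dedekind reals, by sending each element to its cut. So in the first two cases we would have a complete metric space containing $\Q$ isometrically. In a normed space, $q\mapsto qx$ is uniformly continuous for every vector $x$. The last claim follows from statement 2 of the theorem.
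\end{proof}

The proof of the theorem occupies the rest of this section.

\subsection{The model}

We use algebraic set theory~\cite{JM}, in the form given by van den Berg and Moerdijk; see~\cite[\S\S3--4]{BM1} and~\cite[\S7]{BM2}. For a Grothendieck topos their results specialise as follows.

\begin{theorem}[van den Berg and Moerdijk]\label{ThmAST}
Suppose that a class of maps in a Grothendieck topos, called small, has the following properties.
\begin{enumerate}
\item[(a)] Small maps are stable under pullback and finite sums, and a map is small if its pullback along an epimorphism is small.
\item[(b)] All monomorphisms are small, as are $1+1\to1$ and $\N\to1$.
\item[(c)] Small maps compose. If $f\circ e$ is small and $e$ is epic, then $f$ is small. If $f$ is small, then $\Pi_f$ preserves small maps.
\item[(d)] Given a small map $A\to\Gamma$ and an epimorphism $Y\to A$, there are an epimorphism $\Gamma'\to\Gamma$, a small map $Z\to\Gamma'$ and a map $Z\to Y$ over $\Gamma$ such that the induced map $Z\to\Gamma'\times_\Gamma A$ is epic.
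\item[(e)] There is a small map $\pi$ such that every small map becomes a pullback of $\pi$ after pullback along some epimorphism.
\end{enumerate}
Then the functor $\mathcal P_s$ classifying small subobjects has an initial algebra $\Sets\cong\mathcal P_s\Sets$. With the resulting membership relation, $\Sets$ is a model of $\IZFE$ in the internal logic.
\end{theorem}

Call a map $A\to\Gamma$ in $\E$ \emph{small} if $\un V\times_\Gamma A$ is a small sheaf for every box $V$ and every map $\un V\to\Gamma$.

\begin{prop}
The small maps of $\E$ have properties (a)--(e).
\end{prop}
\begin{proof}
We make three observations.
\begin{itemize}
\item A map between small sheaves is small, by Proposition~\ref{PropSmall}.
\item If $A\to\Gamma$ is a small map and $\Gamma$ is a small sheaf, then $A$ is a small sheaf. Indeed, $A$ is covered by fewer than $\kappa$ sheaves $\un V\times_\Gamma A$.
\item Smallness of maps is local on the codomain. Suppose $A\to\Gamma$ becomes small over each member of a jointly epic family of maps into $\Gamma$. Given $\un V\to\Gamma$, choose around each point of $V$ a sub-box on which this map lifts to a member of the family. Then $\un V\times_\Gamma A$ is covered by fewer than $\kappa$ small sheaves.
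\end{itemize}
Stability under pullback is clear, and the rest of (a) follows from locality. The constructions in (b) and (c) commute with pullback, so we may take the base to be some $\un V$. They then follow from Proposition~\ref{PropSmall} and the first two observations.

For (d), let $\Gamma'$ be the sum of the domains of all maps $g\colon\un V\to\Gamma$. For each $g$, the sheaf $\un V\times_\Gamma A$ is covered by fewer than $\kappa$ sections over boxes. Each of these boxes is covered by fewer than $\kappa$ sub-boxes on which the corresponding section of $A$ lifts to $Y$. The sum $Z_g$ of the sheaves represented by all these sub-boxes is small. Let $Z\to\Gamma'$ be the sum of the maps $Z_g\to\un V$. It is small by locality, and the chosen lifts give the required map $Z\to Y$.

For (e), there is, up to isomorphism, only a set of maps $A\to\un V$ with $A$ small. Let $\pi$ be their sum. Any small map into $\Gamma$ becomes a pullback of $\pi$ over the object $\Gamma'$ just used.
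\end{proof}

We thus obtain a model $\Sets$ of $\IZFE$ in $\E$, whose sets are exactly the small subobjects of $\Sets$. The elements of $\omega$ form a natural numbers object. Since monomorphisms are small, every subobject of a set is a set. So is the graph of every internal function from a set into $\Sets$. Consequently the relations, functions and sequences that the model has on a given set are all those that $\E$ has. In particular, a set is a Cauchy complete metric space, or an m-convex body, in the model just when its object of elements is one in the internal logic of $\E$.

\subsection{Proof of Theorem~\ref{ThmMain}}

By the Kripke--Joyal semantics, it suffices to consider a set, with its structure and any other data, given over a box $V$. Its elements form a small map $A\to\un V$. So $A$ is a small sheaf, and it is null by Lemma~\ref{LemSmall}. Statement 2 now follows from Corollary~\ref{CorBodies}.

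For statement 1, we argue internally in $\E/\un V$. Let $(A,d)$ be Cauchy complete. Let $u\colon\Q\to A$ have a modulus $\mu\colon\N\to\Q_{>0}$, so that
\[
|q-r|<\mu(n)\quad\text{implies}\quad d(u(q),u(r))\leq2^{-n}.
\]
Say that $y\in A$ is a \emph{value at} $x\in R_D$ if, for all $n\in\N$ and $q\in\Q$,
\[
|q-x|<\mu(n)\quad\text{implies}\quad d(u(q),y)\leq2^{-n}.
\]
Thus $u(r)$ is a value at the rational $r$. If $y,y'$ are values at $x,x'$ and $|x-x'|<\mu(n)$, then some rational is at distance less than $\mu(n)$ from both $x$ and $x'$. Hence
\begin{equation}\label{EqValues}
|x-x'|<\mu(n)\quad\text{implies}\quad d(y,y')\leq2^{1-n}.
\end{equation}
In particular, values are unique.

Let $D\subseteq R_D$ consist of the reals at which there is a value. We show that $D$ is Cauchy complete. Suppose $x_k\in D$ and $|x-x_k|\leq2^{-k}$. By uniqueness, the values $y_k$ at $x_k$ form a sequence, without any use of choice. By~\eqref{EqValues} this sequence is Cauchy, with a modulus computed from $\mu$. Let $y$ be its limit. If $|q-x|<\mu(n)$, then $|q-x_k|<\mu(n)$ for all large $k$, and so $d(u(q),y)\leq2^{-n}$. Hence $y$ is a value at $x$.

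It follows that $R_E\subseteq D$, and taking values defines a map $I_E\to A$ that agrees with $u$ at the endpoints. Proposition~\ref{PropEnds} gives $u(-1)=u(1)$. For arbitrary rationals $r,r'$, apply this to the uniformly continuous map
\[
q\mapsto u\bigl(\tfrac{1-q}2\,r+\tfrac{1+q}2\,r'\bigr)
\]
to obtain $u(r)=u(r')$. \qed

\section{Complete spaces in type theory with universes}\label{SecTypes}

In type theory one expects a universe to stand in for the power set, with the Dedekind reals appearing one universe higher. This needs logically equivalent propositions in the universe to be equal. We show that, without that principle, neither quotients nor further universes help.

Let $\mathrm{ML}$ be extensional Martin-L\"of type theory with the types $0$, $1$, $2$ and $\N$, dependent sums and products, equality types, W-types and effective quotients. It has Tarski universes $U^0,U^1,\dots$ closed under these constructions, each containing codes for the previous universe and for all its types. Propositional truncation is the quotient by the total relation. Equality in a field, a metric space or a convex body means the equality type of its carrier.

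\begin{theorem}\label{ThmTypes}
Suppose there is an inaccessible cardinal with infinitely many inaccessibles below it. Then $\mathrm{ML}$ has a model in which the two statements of Theorem~\ref{ThmMain} hold for all types. In particular, it is consistent with $\mathrm{ML}$ that no universe contains a Cauchy complete Archimedean ordered field.
\end{theorem}

We use the usual interpretation of types as sets~\cite{A}, taking sets in $\Sets$. It requires W-types and universes. The class of well-founded trees over a family of sets is the image in $\Sets$ of the corresponding W-type of $\E$, so it is a set by Proposition~\ref{PropSmall}. For universes we use the inductive-recursive construction~\cite{D}. The point to be proved is that it terminates below $\kappa$.

A \emph{family} is a subobject $U\subseteq\Sets$ of \emph{codes} together with a map $T\colon U\to\Sets$. It is \emph{$\lambda$-small} if both $U$ and $\sum_{a\in U}T(a)$ are. Families are ordered by extension. Given a base family $(U_*,T_*)$, let $\Phi(U,T)$ be the family with the following codes and values, where $a$ ranges over $U$.
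\[
\begin{array}{lll}
\text{code}&\text{data}&\text{value}\\ \hline
\langle0,e\rangle& e\in U_*&T_*(e)\\
\langle1,a,b\rangle& b\colon T(a)\to U&\sum_{x\in T(a)}T(b(x))\\
\langle2,a,b\rangle& b\colon T(a)\to U&\prod_{x\in T(a)}T(b(x))\\
\langle3,a,b\rangle& b\colon T(a)\to U&\mathrm W_{x\in T(a)}T(b(x))\\
\langle4,a,b\rangle& b\colon T(a)^2\to U&T(a)/{\sim_b}\\
\langle5,a,x,y\rangle& x,y\in T(a)&\{0\mid x=y\}
\end{array}
\]
Here $\sim_b$ is the equivalence relation generated by the pairs $(x,y)$ for which $T(b(x,y))$ is inhabited. The operator $\Phi$ is monotone.

\begin{lemma}\label{LemUniv}
Let $\lambda<\kappa$ be inaccessible, and let the base family be $\lambda$-small. Then $\Phi$ has a fixed point that is a union of $\lambda$ many $\lambda$-small families.
\end{lemma}
\begin{proof}
Iterate $\Phi$ from the empty family, taking unions at limits, to obtain an increasing chain $(U_\alpha,T_\alpha)$ for $\alpha<\lambda$. Each member is $\lambda$-small by Proposition~\ref{PropSmall}. Let $(U,T)$ be the union, and let $U'\supseteq U$ be the object of codes of $\Phi(U,T)$. We must show that $U'\subseteq U$.

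We first prove that $U$ is $\lambda$-null. Let $C$ be a cell of height at least $\lambda$, with a point $c_0$. We show by induction on $\alpha$ that, internally,
\[
\text{every $\varphi\colon\un C\to U$ with $\varphi(c_0)\in U_\alpha$ is constant.}
\]
The zero and limit cases are immediate. Suppose $\varphi(c_0)\in U_{\alpha+1}$. Each $\varphi(c)$ is a code as in the table, and its first entry is independent of $c$ because $\N$ is $\lambda$-null. If this entry is $0$, we use that $U_*$ is $\lambda$-null. Otherwise the second entry defines a function $\un C\to U$ whose value at $c_0$ lies in $U_\alpha$. By the induction hypothesis it is a constant $a\in U_\alpha$.

In cases 1--4, write $b_c$ for the third entry of $\varphi(c)$. The functions $b_c$ all have the same domain. For each $z$ in this domain, the function $c\mapsto b_c(z)$ takes a value in $U_\alpha$ at $c_0$, so it is constant. Hence $b_c$ is independent of $c$. In case 5, the last two entries define functions $\un C\to T(a)$. These are constant because $\sum_{a\in U_\alpha}T(a)$ is $\lambda$-small, and hence $\lambda$-null. This completes the induction.

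Now that all functions $\un C\to U$ are known to be constant, the same analysis of entries shows that all functions $\un C\to U'$ are constant. Thus $U'$ is $\lambda$-null, and each of its sections is pulled back from a box $V$ of height less than $\lambda$.

It therefore suffices to show that a section of $U'$ over such a $V$ lies locally in $U$. After passing to a sub-box, its first entry is a fixed number. Case 0 is clear. In the other cases we may also assume that its second entry $a$ lies in some $U_\alpha(V)$, and this settles case 5. In cases 1--4, the third entry is a map $b\colon X\to U$, where $X$ is the total object of $T(a)$ or $T(a)^2$ over $\un V$. This is $\lambda$-small, so it is covered by fewer than $\lambda$ sections over boxes with fewer than $\lambda$ points each. Near each of these points, $b$ factors through some stage of the chain. By regularity of $\lambda$, the map $b$ factors through a single $U_\beta$ with $\alpha\leq\beta<\lambda$. The given section then lies in $U_{\beta+1}$.
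\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmTypes}]
Take inaccessibles $\lambda_0<\lambda_1<\dots<\kappa$. Define $(U^0,T^0)$ by Lemma~\ref{LemUniv} for $\lambda_0$, with the base family consisting of $0$, $1$, $2$ and $\omega$. Define $(U^{i+1},T^{i+1})$ by the lemma for $\lambda_{i+1}$, with the base family consisting of $U^i$ and the sets $T^i(a)$ for $a\in U^i$. This is possible because $(U^i,T^i)$ is a union of $\lambda_i$ many $\lambda_i$-small families. It is therefore $\lambda_{i+1}$-small, and in particular $U^i$ and $T^i$ are sets of $\Sets$.

These families interpret the universes, with the decoding equations given by the table. Every type is interpreted as a set, with function types interpreted as full function sets and equality types as equality. So Theorem~\ref{ThmMain} applies to all types.
\end{proof}

\section{Discussion, related work and questions}\label{SecDisc}

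Myhill's set theory for Bishop's analysis~\cite{My} combines Exponentiation with dependent choice, and Richman~\cite{R} has argued for developing analysis without choice. Theorem~\ref{ThmMain} shows that choice cannot simply be deleted from such a foundation, even if full Separation is added. Something must take its place before any complete real line exists. Several principles are known to suffice. Fullness makes the Dedekind reals a set~\cite{AR}, and so does a weaker refinement principle~\cite{CIS}. In type theory one can use a univalent universe, or postulate the higher inductive-inductive reals~\cite[Chapter~11]{HoTT}, which Booij~\cite{B} identified with the Euclidean reals. One can also give up quotients and work with setoids, to which our results do not apply.

The closest earlier results are those of Lubarsky~\cite{L}, which gives $R_1\neq R_2$ in our notation, and of Lubarsky and Rathjen~\cite{LR}. Theorem~\ref{ThmRank} extends the first to all ordinals. Corollary~\ref{CorMain} extends the second from the Dedekind reals to every complete Archimedean field. A different kind of obstruction is due to Blass~\cite{Bl}, who showed, assuming large cardinals, that a certain infinitary theory need not have free algebras in ZF; see also~\cite[\S9]{LS}. Classical models cannot serve our purpose, since excluded middle makes the Cauchy reals complete.

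Several ingredients of our proof are familiar. The use of connectedness to make Cauchy reals constant in a sheaf model goes back at least to Fourman and Hyland~\cite{FH}. The constant arrows of our site play a role like that of settling in~\cite{LR}. Nullity with respect to the real line serves as discreteness in Shulman's real-cohesive type theory~\cite{S}, and closure properties like those of Lemma~\ref{LemNull} belong to the general theory of nullification~\cite{RSS}. What the cells add is a scale of nullity conditions, along which quotients move by one step and on which the Euclidean reals have no place.

For interval objects, our results show that the existence theorem of~\cite{ES} depends on power objects in an essential way. This conclusion needs no large cardinal. For $\kappa=\omega$, Lemmas~\ref{LemCover} and~\ref{LemNull} show that the null sheaves form a nondegenerate locally cartesian closed pretopos with W-types. By Corollary~\ref{CorBodies}, every m-convex body in it is subterminal, so its interval object is the terminal object.

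We end with three questions. The inaccessible in Theorem~\ref{ThmMain} lets us quote Theorem~\ref{ThmAST}; is the conclusion consistent relative to $\IZFE$ alone? Cells of positive height are not Hausdorff; which Cauchy ranks occur over compact metric spaces? Finally, is there a natural fragment of Fullness that is equivalent, over $\IZFE$, to the existence of a Cauchy complete Archimedean field?

\begin{thebibliography}{99}
\small
\bibitem{A} P.~Aczel. On relating type theories and set theories. In \emph{Types for Proofs and Programs}, LNCS 1657, Springer, 1999.
\bibitem{AR} P.~Aczel and M.~Rathjen. \emph{Notes on constructive set theory}. Report 40, Institut Mittag-Leffler, 2001.
\bibitem{BM1} B.~van den Berg and I.~Moerdijk. A unified approach to algebraic set theory. arXiv:0710.3066.
\bibitem{BM2} B.~van den Berg and I.~Moerdijk. Aspects of predicative algebraic set theory I: exact completion. \emph{Ann. Pure Appl. Logic} 156, 2008. arXiv:0710.3077.
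\bibitem{Bl} A.~Blass. Words, free algebras, and coequalizers. \emph{Fund. Math.} 117, 1983.
\bibitem{B} A.~B. Booij. The HoTT book reals coincide with the Euclidean reals. arXiv:1706.05956.
\bibitem{CIS} L.~Crosilla, H.~Ishihara and P.~Schuster. On constructing completions. \emph{J. Symbolic Logic} 70, 2005.
\bibitem{D} P.~Dybjer. A general formulation of simultaneous inductive-recursive definitions in type theory. \emph{J. Symbolic Logic} 65, 2000.
\bibitem{ES} M.~H. Escard\'o and A.~Simpson. Euclidean interval objects in categories with finite products. arXiv:2504.21551. Extended abstract in LICS 2001.
\bibitem{FH} M.~P. Fourman and J.~M.~E. Hyland. Sheaf models for analysis. In \emph{Applications of Sheaves}, LNM 753, Springer, 1979.
\bibitem{JM} A.~Joyal and I.~Moerdijk. \emph{Algebraic Set Theory}. Cambridge University Press, 1995.
\bibitem{L} R.~S. Lubarsky. On the Cauchy completeness of the constructive Cauchy reals. \emph{Math. Logic Quarterly} 53, 2007. arXiv:1510.00639.
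\bibitem{LR} R.~S. Lubarsky and M.~Rathjen. On the constructive Dedekind reals. \emph{Logic and Analysis} 1, 2008.
\bibitem{LS} P.~L. Lumsdaine and M.~Shulman. Semantics of higher inductive types. arXiv:1705.07088.
\bibitem{MM} S.~Mac Lane and I.~Moerdijk. \emph{Sheaves in Geometry and Logic}. Springer, 1992.
\bibitem{My} J.~Myhill. Constructive set theory. \emph{J. Symbolic Logic} 40, 1975.
\bibitem{R} F.~Richman. The fundamental theorem of algebra: a constructive development without choice. \emph{Pacific J. Math.} 196, 2000.
\bibitem{RSS} E.~Rijke, M.~Shulman and B.~Spitters. Modalities in homotopy type theory. \emph{Log. Methods Comput. Sci.} 16, 2020.
\bibitem{S} M.~Shulman. Brouwer's fixed-point theorem in real-cohesive homotopy type theory. \emph{Math. Structures Comput. Sci.} 28, 2018.
\bibitem{HoTT} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.
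\end{thebibliography}

\end{document}
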